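\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vs}{\boldsymbol{v}}
\DeclareMathOperator{\DRev}{DRev}
\DeclareMathOperator{\LA}{LA}
\DeclareMathOperator{\secmax}{secmax}

\title{The Exact Value of Information Concealment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
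A seller who holds a signal about a buyer's value can earn more by concealing the signal than by disclosing it. Fu, Liaw, Lu and Tang proved that the gain is at most a factor of $3$ if the seller never pays the buyer and the value is regular given each signal. We determine the worst-case gain exactly. It is an explicit constant $\Gamma(1)\approx 2.1994$, where $\Gamma$ is the value function of a continuous linear program that we solve. For mixtures of $k$ regular distributions the worst-case gain is exactly $k\,\Gamma(1)$, where the previous bound was $3k$.

The same program governs single-item auctions with correlated bidders. Under the same two conditions, the worst-case ratio between the optimal Bayesian incentive compatible revenue and the revenue of Ronen's lookahead auction is exactly $\Gamma(2)\approx 3.68$, where the previous bound was $5$. For mixtures it is exactly $k\,\Gamma(1+1/k)$.
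\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller who knows only the distribution of a buyer's value can do no better than post a price \cite{M81,RZ83}. If he also has data about the buyer, he can let the price depend on the data. But the buyer often does not know what the data say, and this gives them a second use: the seller can check her report against them and reward her when the two agree. This use is lost once the data are disclosed.

Fu, Liaw, Lu and Tang \cite{FLLT18} asked how much this second use is worth. They showed that in general it can multiply the revenue by an unbounded factor. They also showed that the factor is at most $3$ under two conditions: payments are nonnegative, and the value is regular given the data. Their analysis came without a matching example, and we know of no later improvement. Recent work of Tang, Tao and Wang on concealed signals \cite{TTW26a,TTW26b} concerns a different objective, namely guarantees for a seller who is unsure of the prior or of his signal's reliability. In this paper we answer the quantitative question: \emph{under the two conditions, what is the largest factor by which concealment can raise revenue?}

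\paragraph{The Model.}
We use the model of \cite{FLLT18}. A value $v$ and a signal $s$ have a publicly known joint distribution. The buyer learns $v$ and the seller learns $s$. If $s$ is \emph{public}, the seller posts the best price for the conditional distribution of $v$. If $s$ is \emph{private}, he commits to an allocation and a payment that depend on $s$ and on the buyer's report, and truthful reporting need only be optimal on average over $s$ given $v$. In both cases a truthful buyer must have nonnegative utility under every signal.

\paragraph{Main result.}
We show that the worst-case ratio between the two revenues is a constant $\Gamma(1)\approx 2.1994$. Explicitly, if
\[
 Q(q)=\frac{q^2}{q+(1-q)\ln(1-q)},
\]
then $\Gamma(1)$ is the common value of the two sides of
\[
 Q(q)+\ln\frac1q \;=\; 1+\sqrt{(Q(q)-1)^2+2q}
\]
at the unique solution $q\approx0.5444$ in $(0,1)$. When the distribution is a mixture of $k$ jointly regular distributions, the worst-case ratio is exactly $k\,\Gamma(1)$, for every $k$.

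\paragraph{Connection to multi-bidder auctions.}
When values are correlated, the competing bids act as a private signal about each bidder. Cr\'emer and McLean \cite{CM88} used this to extract the full surplus under interim individual rationality. Under ex post individual rationality, Ronen's lookahead auction \cite{R01} earns at least half the revenue of any dominant strategy incentive compatible (DSIC) auction. Fu et al.\ showed that, under their two conditions, it earns at least a fifth of the revenue of any Bayesian incentive compatible (BIC) auction. We find the exact ratio here as well. The table lists the results.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcl}
\hline
Revenues compared & Distribution & Bound in \cite{FLLT18} & Exact worst case\\
\hline
private / public signal & regular & $3$ & $\Gamma(1)\approx2.1994$\\
 & mixture of $k$ & $3k$ & $k\,\Gamma(1)$\\
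BIC / lookahead & regular & $5$ & $\Gamma(2)\approx3.68$\\
 & mixture of $k$ & $3k+2$ & $k\,\Gamma(1+1/k)<2.2k+1.73$\\
\hline
\end{tabular}
\end{center}

\paragraph{Our techniques.}
The upper bound starts where that of Fu et al.\ does. Following the duality framework of Cai, Devanur and Weinberg \cite{CDW16}, they Lagrangify the incentive constraints with multipliers that ignore the signal, and then bound the Lagrangian one signal at a time. For the second step we use a structural fact: a regular distribution is a mixture of equal revenue distributions on \emph{intervals}, all containing its monopoly price. Decomposing a market into equal revenue markets is the idea of Bergemann, Brooks and Morris \cite{BBM15}. What we need in addition is that under regularity the supports have no gaps. The Lagrangian is linear in the distribution, so only these pieces have to be examined, and on them it can be computed. With the multipliers of Fu et al., this already lowers $3$ to $5/2$. Choosing the best multipliers is a linear program over functions of one variable, which we solve exactly.

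The dual of that program describes a mechanism. The signal is the top of the support of an equal revenue distribution. A buyer who reports exactly the top gets the item for free, and a buyer who reports somewhat less is sold a lottery at a high price. Underbidding forfeits the chance of the free item. Rewarding a report that matches the signal is also the device behind the unbounded gaps in \cite{FLLT18}. Here the reward cannot exceed one free item, and $\Gamma(\kappa)$ is the revenue that a reward of size $\kappa$ can support.

For auctions, Fu et al.\ adapt Ronen's argument and charge the lower bidders' part of the Lagrangian to the second highest value. We do the same, with multipliers optimized for this extra charge. The charge turns out to be unavoidable. When the highest bidder does not buy, the auctioneer can give the item to a truthful runner-up. This doubles the available reward, and $\Gamma(1)$ becomes $\Gamma(2)$.

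\section{Preliminaries}
\label{sec:prelim}

\paragraph{Single-Buyer Pricing with Signals.}
The pair $(v,s)$ has distribution $\cD$, with $v\ge0$, and $F_s$ is the conditional distribution of $v$ given $s$. A mechanism is a pair of measurable functions: on report $w\ge0$ and signal $s$, it allocates the item with probability $x(w,s)\in[0,1]$ and charges $p(w,s)$. We call it \emph{admissible} if
\begin{equation}
\label{eq:adm}
 0\le p(w,s)\le w\,x(w,s)\qquad\text{for all } w,s.
\end{equation}
These are the constraints of no negative payment and ex post individual rationality (IR) in \cite{FLLT18}. The mechanism is incentive compatible (IC) with private signals if, for almost every $v$ and every $w$,
\begin{equation}
\label{eq:ic}
 \E\big[v\,x(v,s)-p(v,s)\mid v\big]\;\ge\;\E\big[v\,x(w,s)-p(w,s)\mid v\big].
\end{equation}
A mechanism defined on a smaller set of reports can be extended by $x=p=0$. Its revenue is $\E[p(v,s)]$.

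For a finite measure $\mu$ on $[0,\infty)$ let $S_\mu(v)=\mu([v,\infty))$ and $R(\mu)=\sup_v vS_\mu(v)$. Posted prices are optimal for a single buyer without signals \cite{M81,RZ83}, so the optimal revenue with public signals is $\DRev=\E_s[R(F_s)]$.

\begin{definition}[Regularity]
A finite measure $\mu$ is \emph{regular} if $1/S_\mu\colon[0,\infty)\to(0,\infty]$ is convex. The distribution $\cD$ is \emph{jointly regular} if every $F_s$ is regular. It is a \emph{$k$-mixture} if it is a convex combination of $k$ jointly regular distributions.
\end{definition}

This is a known form of Myerson's condition (see \cite{E13}). Indeed, the virtual value is nondecreasing when $qS^{-1}(q)$ is concave in $q$. This holds exactly when $S^{-1}(1/y)$ is concave in $y$, that is, when its inverse $1/S$ is convex. The definition allows an atom at the top of the support and nowhere else. So point masses and truncated equal revenue distributions are regular, as they are in \cite{FLLT18}. In a $k$-mixture, Bayes' rule expresses almost every $F_s$ as a sum of $k$ regular measures.

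\paragraph{Single-item (Multi-bidder) Auctions.}
There are $n\ge2$ bidders with values $\vs=(v_1,\dots,v_n)\sim\cD$. An auction has rules $x_i,p_i$ with $\sum_ix_i\le1$. It is \emph{admissible} if each $(x_i,p_i)$ satisfies \eqref{eq:adm} with signal $\vs_{-i}$, and \emph{BIC} if each satisfies \eqref{eq:ic}. It is \emph{DSIC} if truthful bidding is optimal for every fixed $\vs_{-i}$. The distribution is jointly regular if $v_i$ is regular given $\vs_{-i}$ for every $i$, and $k$-mixtures are defined as before.

\paragraph{The Lookahead Auction.}
Break ties by index, and let $J_i=J_i(\vs_{-i})$ be the set of values with which bidder $i$ is the highest. It is $[m,\infty)$ or $(m,\infty)$, where $m=\max_{j\ne i}v_j$. The lookahead auction \cite{R01} sells only to the highest bidder $i$, at the best price given $\vs_{-i}$ and given $v_i\in J_i$. It is DSIC and admissible. If $F_{\vs_{-i}}$ is the conditional distribution of $v_i$, its revenue is
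\[
 \LA=\sum_i\E_{\vs_{-i}}\big[R\big(F_{\vs_{-i}}|_{J_i}\big)\big],
\]
where $\mu|_J$ denotes restriction without normalization. The price $m$ is always available, so $\LA\ge\E[\secmax(\vs)]$, the expected second highest value.

\paragraph{Equal Revenue Distributions.}
For $0<a\le b$, let $\eta_{a,b}$ be the measure with density $1/v^2$ on $[a,b)$ and an atom of mass $1/b$ at $b$. Its tail is $1/v$ on $[a,b]$, so it is regular and $R(\eta_{a,b})=1$. We call $t=\ln(b/v)$ the \emph{depth} of $v$. Let $\xi_L$ be the unit atom at $0$ plus Lebesgue measure on $(0,L]$. With $L=\ln(b/a)$,
\begin{equation}
\label{eq:depth}
 v\,\eta_{a,b}(\mathrm dv)=\xi_L(\mathrm dt)\qquad\text{under the substitution } v=be^{-t}.
\end{equation}

\paragraph{A Linear Program and Its Multipliers.}
A \emph{profile} is a pair of measurable functions $u,\pi\colon(0,\infty)\to[0,1]$ that vanish outside a bounded set and satisfy $u+\pi\le1$. They will be the utility and the payment of a truthful buyer at a given depth, as fractions of her value.

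\begin{definition}
For $\kappa\ge1$, let $\Gamma(\kappa)$ be the supremum of $\int_0^\infty\pi$ over all profiles with
\begin{equation}
\label{eq:lp}
 u(z)+(1-e^{-z})\Big(\pi(z)+\int_z^\infty\pi\Big)\;\le\;\kappa+\int_0^z u\qquad\text{for all } z>0 .
\end{equation}
We call such profiles \emph{$\kappa$-feasible}.
\end{definition}

A \emph{multiplier} is an integrable function $\lambda\ge0$ on $(0,\infty)$ with $\int\lambda\ge1$. We associate with it
\begin{equation}
\label{eq:AB}
\begin{aligned}
 \alpha(t)&=\int_t^\infty\lambda(z)\dd z-\lambda(t), &
 \beta(t)&=1-\int_0^t(1-e^{-z})\lambda(z)\dd z-(1-e^{-t})\lambda(t),\\
 A&=\int_0^\infty\lambda(z)\dd z, &
 B&=\int_0^\infty\max\{0,\alpha(t),\beta(t)\}\dd t .
\end{aligned}
\end{equation}
The next lemma solves the program. It is proved in Appendix~\ref{app:lp} by writing down primal and dual solutions of equal value.

\begin{lemma}
\label{lem:lp}
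For $q\in(0,1)$ put
\[
 Q=\frac{q^2}{q+(1-q)\ln(1-q)},\quad E=1+\sqrt{(Q-1)^2+2q},\quad z_0=\ln\frac1q+Q-E,\quad C=Ee^{z_0}.
\]
For every $\kappa\ge1$ there is a $q$ with $z_0\ge0$ and $\kappa=1+C-E-z_0$. For any such $q$ we have $\Gamma(\kappa)=C$, and there is a multiplier with
\[
 \kappa A+B=\Gamma(\kappa).
\]
Numerically, $2.1993<\Gamma(1)<2.1995$, $\;3.679<\Gamma(2)<3.681$, and $k\,\Gamma(1+1/k)<2.2k+1.73$.
\end{lemma}

\section{Single-Buyer Pricing with Signals}
\label{sec:single}

This section proves the main result.

\begin{theorem}
\label{thm:single}
Let $k\ge1$. If $\cD$ is a $k$-mixture, then every admissible IC mechanism with private signals has revenue at most $k\,\Gamma(1)\cdot\DRev$. For every $k$, the factor $k\,\Gamma(1)$ is the best possible. In particular, the worst-case ratio for jointly regular distributions is $\Gamma(1)\approx2.1994$.
\end{theorem}

We begin in Section~\ref{sec:examples} with the examples, since they explain where \eqref{eq:lp} comes from. The upper bound follows in Section~\ref{sec:upper}.

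\subsection{Examples with the Largest Value of Private Signals}
\label{sec:examples}

Fix $k$, a number $\kappa\ge1$, a $\kappa$-feasible profile $(u,\pi)$, and $\delta\in(0,1)$. Only $\kappa=1$ is needed now, and Section~\ref{sec:auctions} will use $\kappa=1+1/k$. Fix $L$ so large that the profile vanishes beyond $L/2$ and $e^{-L/2}\le\delta$. Let $M>L$ and $\eps=M^{-2}$. Below, $o(1)$ refers to $M\to\infty$ with $k,\kappa,u,\pi,\delta,L$ fixed.

\begin{example}
\label{ex:single}
The signal is $s=(s_1,\dots,s_k)\in\R^k$. Let $\sigma$ be the $\sigma$-finite product measure under which $s_1$ has density $\eps e^{-\eps s_1}$ on $\R$ and the gaps $\Delta_j=s_{j+1}-s_j$ are independent and uniform on $[M,2M]$. Let $\eta^s_j$ be the restriction of $\eta_{\exp(s_j-L),\,\exp(s_j)}$ to $[1,\infty)$, and put
\[
 \mu_j(\mathrm ds,\mathrm dv)=\sigma(\mathrm ds)\,\eta_j^s(\mathrm dv),\qquad \mu=\mu_1+\dots+\mu_k .
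\]
The distribution $\cD$ is $\mu$ divided by its total mass.

The mechanism computes, on report $w>0$, the depths $t_j=s_j-\ln w$. At most one of them lies in $[0,L]$, because $M>L$.
\begin{itemize}
\item If some $t_j=0$, the buyer gets the item for free.
\item If some $t_j\in(0,L]$, then $x=(1-\delta)\big(u(t_j)+\pi(t_j)\big)$ and $p=(1-\delta)\,w\,\pi(t_j)$.
\item Otherwise, and also if $w=0$, we set $x=p=0$.
\end{itemize}
\end{example}

For $k=1$ this is an equal revenue distribution on $[1,\infty)$ truncated at a random point $e^{s_1}$, which the seller knows, with values more than a factor $e^L$ below that point removed.

The measure $\eta^s_j$ is regular and has mass at most $1$. It is zero unless $s_j\ge0$, which forces $s_1\ge-2kM$, and
\begin{equation}
\label{eq:mass}
 \sigma(s_1\ge-2kM)=e^{2\eps kM}=1+o(1).
\end{equation}
So $\mu$ is finite and $\cD$ is a $k$-mixture. The mechanism is clearly admissible. We compute all revenues with respect to $\mu$, since the normalization cancels in ratios.

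The useful property of the example is that all types of the buyer hold the same belief about their depth. In $\mu_j$, change variables to $y=\ln v$, the depth $t=s_j-y$, and the gaps $\Delta$. Then $s_1=y+t-o_j$, where $o_j=\Delta_1+\dots+\Delta_{j-1}$. By \eqref{eq:depth}, the measure of $(y;j,t,\Delta)$ is the product
\begin{equation}
\label{eq:product}
 \eps e^{-(1+\eps)y}\,\one_{y\ge0}\dd y\;\otimes\;\omega,
 \qquad\text{where }\ \omega=e^{\eps(o_j-t)}\,\omega_0 .
\end{equation}
Here $\omega_0$ is the product of counting measure in $j$, of $\xi_L$ in $t$, and of the law of $\Delta$. It has mass $k(1+L)$, and the density $e^{\eps(o_j-t)}$ tends to $1$ uniformly. The posterior of every type $v\ge1$ is proportional to $\omega$. Let $U(z)$ be the $\omega$-integral of her utility from reporting $ve^{-z}$, divided by $v$. It does not depend on $v$.

\begin{claim}
\label{cl:utility}
We have $U(0)=k+k(1-\delta)\int u+o(1)$ and
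\[
 \sup_{z\ne0}U(z)\le k(1-\delta)\Big(\kappa+\int u\Big)+o(1).
\]
\end{claim}

\begin{proof}
The positive part of the utility, divided by $v$, lies in $[0,1]$. So we may integrate it against $\omega_0$ in place of $\omega$, with an error that is $o(1)$ uniformly in $z$. A truthful buyer gets $1$ at depth $0$ and $(1-\delta)u(t)$ at depth $t>0$. This gives $U(0)$.

Now let $z\ne0$ and fix $j$. For $i\ne j$ the report has depth $t_i=t+z+o_i-o_j$. The variable $o_i-o_j$ has density at most $1/M$, so $t_i\in[0,L]$ with probability at most $L/M$. These events contribute $o(1)$ in total.

It remains to consider $t_j=t+z$. The event $t_j=0$ has $\xi_L$-measure zero. For $t_j>0$, the utility obtained through index $j$, divided by $v$, is
\[
 (1-\delta)\big(u(t_j)+(1-e^{-z})\pi(t_j)\big).
\]
If $z<0$, the atom $t=0$ gets nothing, and the remaining depths contribute at most $(1-\delta)\int u$. If $z>0$, the integral against $\xi_L$ is $1-\delta$ times
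\[
 u(z)+(1-e^{-z})\pi(z)+\int_z^\infty\big(u(t)+(1-e^{-z})\pi(t)\big)\dd t,
\]
which is at most $\kappa+\int u$ by \eqref{eq:lp}. Summing over $j$ proves the claim.
\end{proof}

\begin{claim}
\label{cl:revenue}
With respect to $\mu$, the mechanism collects $k(1-\delta)\int\pi+o(1)$ from a truthful buyer, and the optimal revenue with public signals is at most $1+o(1)$.
\end{claim}

\begin{proof}
The payment at depth $t>0$ is $(1-\delta)e^y\pi(t)$, and $\int_0^\infty e^y\,\eps e^{-(1+\eps)y}\dd y=1$. So the first statement follows from \eqref{eq:product}.

For the second, fix $s$ and a price $w\le e^{s_k}$; higher prices earn nothing. Let $j$ be the least index with $w\le e^{s_j}$. The price earns nothing from $\eta_i^s$ for $i<j$, and at most $1$ from $\eta^s_j$. For $i>j$ it earns at most $we^{L-s_i}\le e^{L-M}$. Thus $R(\sum_i\eta^s_i)\le1+ke^{L-M}$. Integrate over $s$ and use \eqref{eq:mass}.
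\end{proof}

Take $\kappa=1$. By Claim~\ref{cl:utility}, $U(0)-\sup_{z\neq0}U(z)\ge k\delta-o(1)$, so the mechanism is IC for all large $M$. By Claim~\ref{cl:revenue}, the ratio of the two revenues is at least $k(1-\delta)\int\pi-o(1)$. Choosing $\delta$ small and the profile nearly optimal shows that no factor below $k\,\Gamma(1)$ is valid in Theorem~\ref{thm:single}.

\begin{remark}
\label{rem:density}
The atoms in Example~\ref{ex:single} are only a convenience. The factor $k\,\Gamma(1)$ is still the best possible if $(v,s)$ must have a joint density. We prove this in Appendix~\ref{app:density}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:single}: The Matching Upper Bound}
\label{sec:upper}

Regularity is used only through the following lemma.

\begin{lemma}
\label{lem:decomp}
Let $\mu$ be a regular measure.
\begin{enumerate}
\item[(a)] The restriction of $\mu$ to an interval $[m,H]$ or $(m,H]$ is regular.
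\item[(b)] If $\mu$ has bounded support and $R(\mu)>0$, then there are random variables $0<a\le b$ such that $\mu=R(\mu)\cdot\E[\eta_{a,b}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=S_\mu$ and $G=1/S$. The function $G$ is convex and nondecreasing.

(a) Let $c=\mu((H,\infty))$. After restriction to $[0,H]$, the tail is positive on an interval starting at $0$ (or nowhere), and there its reciprocal is $G/(1-cG)$. This is an increasing convex function of $G$, so it is convex. Restriction to $[m,\infty)$ replaces $G$ by the convex function $\max\{G,G(m)\}$. Restriction to $(m,\infty)$ gives the same measure unless there is an atom at $m$. In that case $m$ is the top of the support, and the restriction is zero.

(b) Let $\rho=R(\mu)$. The function $vS(v)$ is upper semicontinuous with bounded support, so it equals $\rho$ at some $r>0$. For $\theta>0$, the set $\{v:vS(v)\ge\theta\}=\{v:\theta G(v)-v\le0\}$ is an interval. Hence $vS(v)$ is nondecreasing on $[0,r]$ and nonincreasing on $[r,\infty)$. It is also left-continuous, so we can define a random variable $b\ge r$ by
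\[
 \Pr[b\ge v]=vS(v)/\rho\qquad(v\ge r).
\]

On $[0,r]$ the convex nondecreasing function $G$ is finite. So on $[0,r)$ the measure $\mu$ has the density $f=S^2G'$, where $G'$ is the right derivative. The function
\[
 v^2f(v)=\big(vS(v)\big)^2\,G'(v)
\]
is right-continuous and nondecreasing on $(0,r)$, because both factors are nonnegative and have these properties. The right derivative $S-vf$ of $vS(v)$ is nonnegative there, so $v^2f(v)\le vS(v)\le\rho$. In particular $v^2f(v)\to0$ as $v\to0$. We can therefore define $a\in(0,r]$, independently of $b$, by
\[
 \Pr[a\le v]=v^2f(v)/\rho\qquad(0<v<r),
\]
with the remaining probability placed at $r$.

On $[0,r)$, the measure $\rho\,\E[\eta_{a,b}]$ has density $\rho\Pr[a\le v]/v^2=f(v)$. At $v\ge r$, its tail is $\rho\Pr[b\ge v]/v=S(v)$. So it equals $\mu$.
\end{proof}

Now fix a multiplier $\lambda$ and an admissible mechanism. We put weight $\lambda(z)$ on the constraint that type $v$ does not gain by reporting $ve^{-z}$. The integrand of the resulting Lagrangian is
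\[
 \Lambda(v,s)=p(v,s)+\int_0^\infty\lambda(z)\Big[\big(v\,x(v,s)-p(v,s)\big)-\big(v\,x(ve^{-z},s)-p(ve^{-z},s)\big)\Big]\dd z .
\]
By \eqref{eq:adm}, both utilities in the bracket lie in $[0,v]$. Since $A\ge1$ and $p\ge0$, it follows that
\begin{equation}
\label{eq:pointwise}
 -Av\;\le\;\Lambda(v,s)\;\le\;A\,v\,x(v,s).
\end{equation}
If the mechanism is IC, the bracket has nonnegative expectation given $v$. So for every finite $H$,
\begin{equation}
\label{eq:weak}
 \E\big[p(v,s)\one_{v\le H}\big]\le\E\big[\Lambda(v,s)\one_{v\le H}\big].
\end{equation}
The cutoff $H$ keeps all integrands bounded, so we do not need $\E[v]$ to be finite.

\begin{lemma}
\label{lem:signal}
Let $\mu$ be a sum of $k$ regular measures, and let $I$ be an interval $[m,H]$ or $(m,H]$. Then for every signal $s$,
\[
 \int_I\Lambda(v,s)\,\mu(\mathrm dv)\le k\,(A+B)\,R(\mu|_I).
\]
\end{lemma}

\begin{proof}
We omit $s$ from the notation. First we show that $\int\Lambda\dd\eta_{a,b}\le A+B$ for all $0<a\le b$. Let $L=\ln(b/a)$. For $t\ge0$ and $v=be^{-t}$, put $\pi(t)=p(v)/v$ and $u(t)=x(v)-\pi(t)$. By \eqref{eq:adm}, $u,\pi\ge0$ and $u+\pi\le1$. In this notation
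\[
 \frac{\Lambda(v)}{v}=\pi(t)+A\,u(t)-\int_0^\infty\lambda(z)\big(u(t+z)+(1-e^{-z})\pi(t+z)\big)\dd z .
\]
Discarding the part of the integral with $t+z>L$ can only increase the right side. We do so and integrate against $\xi_L$, as \eqref{eq:depth} prescribes. The atom at $t=0$ contributes
\[
 \pi(0)+A\,u(0)-\int_0^L\lambda(t)\big(u(t)+(1-e^{-t})\pi(t)\big)\dd t .
\]
By Fubini's theorem, the interval $(0,L]$ contributes
\[
 \int_0^L\Big[u(t)\Big(A-\int_0^t\lambda(z)\dd z\Big)+\pi(t)\Big(1-\int_0^t(1-e^{-z})\lambda(z)\dd z\Big)\Big]\dd t .
\]
Adding the two and recalling \eqref{eq:AB}, we get
\[
 \int\Lambda\dd\eta_{a,b}\le\pi(0)+A\,u(0)+\int_0^L\big(\alpha(t)u(t)+\beta(t)\pi(t)\big)\dd t\le A+B .
\]

By Lemma~\ref{lem:decomp}(b), it follows that $\int\Lambda\dd\nu\le(A+B)R(\nu)$ for every regular $\nu$ with bounded support. (If $R(\nu)=0$, then $\nu$ is concentrated at $0$, where $\Lambda$ vanishes.) Finally, by Lemma~\ref{lem:decomp}(a), $\mu|_I$ is a sum of $k$ such measures $\nu_j$. As in \cite{FLLT18}, we conclude by noting that $R(\nu_j)\le R(\mu|_I)$ for each $j$.
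\end{proof}

To finish the proof of Theorem~\ref{thm:single}, take the multiplier that Lemma~\ref{lem:lp} provides for $\kappa=1$, so that $A+B=\Gamma(1)$. By \eqref{eq:weak} and Lemma~\ref{lem:signal},
\[
 \E\big[p(v,s)\one_{v\le H}\big]\le\E_s\Big[\int_{[0,H]}\Lambda(v,s)\,F_s(\mathrm dv)\Big]\le k\,\Gamma(1)\,\E_s[R(F_s)]=k\,\Gamma(1)\DRev .
\]
Since $p\ge0$, the left side tends to the revenue as $H\to\infty$. \qed

\section{Multi-bidder Auctions}
\label{sec:auctions}

Both halves of the argument extend to auctions, with $\kappa=1+1/k$ in place of $\kappa=1$.

\begin{theorem}
\label{thm:auction}
If the bidders' values are drawn from a $k$-mixture, then every admissible BIC auction has revenue at most $k\,\Gamma(1+1/k)\cdot\LA$. This factor is the best possible for every $k\ge1$ and every $n\ge4$. In particular, the worst-case ratio for jointly regular distributions is $\Gamma(2)\approx3.68$.
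\end{theorem}

\begin{proof}[Proof of the upper bound]
Take the multiplier that Lemma~\ref{lem:lp} provides for $\kappa=1+1/k$. Define $\Lambda_i(\vs)$ as in Section~\ref{sec:upper}, from the rules $(x_i,p_i)$ and the signal $\vs_{-i}$. By \eqref{eq:weak},
\[
 \sum_i\E\big[p_i\one_{v_i\le H}\big]\le
 \sum_i\E\big[\Lambda_i\one_{v_i\le H}\one_{v_i\in J_i}\big]+
 \E\Big[\sum_i\Lambda_i\one_{v_i\le H}\one_{v_i\notin J_i}\Big].
\]
For the first term, condition on $\vs_{-i}$ and apply Lemma~\ref{lem:signal} with $I=J_i\cap[0,H]$. This bounds the term by $k(A+B)\LA$.

We treat the second term as Fu et al.\ do. A bidder with $v_i\notin J_i$ has $v_i\le\secmax(\vs)$. By \eqref{eq:pointwise} and $\sum_ix_i\le1$, the term is at most $A\,\E[\secmax(\vs)]\le A\cdot\LA$. The total is at most
\[
 \big(k(A+B)+A\big)\LA=k(\kappa A+B)\LA=k\,\Gamma(1+1/k)\LA .
\]
Now let $H\to\infty$.
\end{proof}

For the lower bound, two bidders take turns playing the buyer of Example~\ref{ex:single}. The signal reaches the auctioneer through bidders of negligible value, a device from \cite{FLLT18}.

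\begin{example}
\label{ex:auction}
Take Example~\ref{ex:single} with $\kappa=1+1/k$ and draw $(v,s)$ from it. Independently choose a \emph{leader} $i\in\{1,2\}$ uniformly at random, and call the other of these two bidders the \emph{follower}. The leader has value $v$ and the follower has value $e^{s_1-L}$. Bidders $3,\dots,n$ all have value $\chi(i,s)$, where $\chi$ is a Borel isomorphism from $\{1,2\}\times\R^k$ onto $(0,e^{-2kM-L})$.

The auction decodes $(i,s)$ from the bid of bidder $3$, and does nothing if that bid is outside the range of $\chi$. It runs the mechanism of Example~\ref{ex:single} on the leader. If the follower bids exactly $e^{s_1-L}$, she gets the item for free whenever the leader does not get it. With any other bid she gets nothing and pays nothing. Bidders $3,\dots,n$ never win and never pay.
\end{example}

\begin{proof}[Proof of the lower bound]
The auction is feasible and admissible. To see that the distribution is a $k$-mixture, consider the part of it that comes from $\mu_j$. Since $n\ge4$, any $n-1$ of the values determine $(i,s)$. Given the other values, the leader's value is therefore distributed in proportion to $\eta_j^s$, and the value of any other bidder is a point mass. All of these are regular.

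Next we check that the auction is BIC for large $M$. Bidders $3,\dots,n$ are indifferent among all bids. Consider bidder $1$ or $2$, with value $e^y$. If $y<0$, she knows that she is the follower, and bidding truthfully is optimal. So let $y\ge0$. Her two roles are equally likely a priori, so we may weight each by $\mu$. We divide her utility by $e^y$, and densities in $y$ by $\eps e^{-(1+\eps)y}$. By \eqref{eq:product}, the leader's role then contributes $U(z)$ when she bids $e^{y-z}$.

The follower's role contributes nothing if she lies. Suppose she tells the truth. In this role $s_1=y+L$, which has density $\eps e^{-\eps(y+L)}$. She gets the item for certain when the leader's value lies in $[e^y,e^{y+L/2})$, because the profile vanishes at depths beyond $L/2$. This interval has $\eta_1^s$-mass $e^{-y}(1-e^{-L/2})$. So the follower's role contributes at least
\[
 e^{-\eps L}\big(1-e^{-L/2}\big)\ge1-\delta-o(1).
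\]
By Claim~\ref{cl:utility} and $k\kappa=k+1$, the truth beats every other bid by at least
\[
 k+(1-\delta)-(1-\delta)(k+1)-o(1)=k\delta-o(1),
\]
uniformly in $y$. This is positive for large $M$.

Finally we compare revenues. The leader is almost surely the unique highest bidder, and the other values reveal exactly $(i,s)$. So $\LA$ equals the revenue with public signals in Example~\ref{ex:single}. Our auction earns what the mechanism of that example collects from a truthful buyer. By Claim~\ref{cl:revenue}, the ratio is at least $k(1-\delta)\int\pi-o(1)$, which can be made arbitrarily close to $k\,\Gamma(1+1/k)$.
\end{proof}

The two theorems also determine the gap between optimal BIC and optimal DSIC auctions up to an additive constant that does not depend on $k$.

\begin{corollary}
\label{cor:dsic}
For $n\ge3$ bidders, the supremum over $k$-mixtures of the ratio between the optimal admissible BIC revenue and the optimal admissible DSIC revenue lies between $k\,\Gamma(1)$ and $k\,\Gamma(1+1/k)\le k\,\Gamma(1)+O(1)$.
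\end{corollary}

\begin{proof}
The upper bound holds because the lookahead auction is DSIC. The last inequality follows from \eqref{eq:duality} in Appendix~\ref{app:lp}, applied with the multiplier for $\kappa=1$. For the lower bound we use the reduction of \cite{FLLT18}. Let bidder $1$ be the buyer of Example~\ref{ex:single} with $\kappa=1$, and let all other bidders share one value in $(0,\zeta)$ that encodes $s$. This is a $k$-mixture, and the mechanism of the example is a BIC auction for it. A DSIC auction earns at most $\DRev$ from bidder $1$ and at most $\zeta$ from the others. Let $\zeta\to0$.
\end{proof}

\section{Conclusions and Discussion}
\label{sec:conclusion}

We have replaced the bounds $3$, $3k$, $5$ and $3k+2$ of \cite{FLLT18} by the exact worst-case ratios, all of which are read off one function $\Gamma$. The upper bounds use only the constraints against underbidding, while the examples satisfy all incentive constraints. So the worst case would be the same if buyers were unable to overbid.

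Some questions remain. Theorem~\ref{thm:auction} is exact for the lookahead auction, but against the \emph{optimal} DSIC auction we only place the ratio for jointly regular distributions between $\Gamma(1)$ and $\Gamma(2)$. Example~\ref{ex:auction} does not settle this, because a DSIC auction can also sell to the follower. That example also uses auxiliary bidders and conditional point masses, and we have not determined the ratio for two bidders or for auctions with a joint density. Finally, Fu et al.\ ask whether, without regularity, a BIC auction that sells only to the highest bidder can always earn a constant fraction of the optimal BIC revenue. Our argument depends on Lemma~\ref{lem:decomp} and does not answer that question.

\appendix

\section{Proofs from Section~\ref{sec:prelim}}
\label{app:lp}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
\emph{Weak duality.} Let $(u,\pi)$ be $\kappa$-feasible and let $\lambda$ be a multiplier. Integrate the slack in \eqref{eq:lp} against $\lambda$ and add it to $\int\pi$. By Fubini's theorem, the result is $\kappa A+\int(\alpha u+\beta\pi)$. Hence
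\begin{equation}
\label{eq:duality}
 \Gamma(\kappa)\le\kappa A+B\qquad\text{for every $\kappa\ge1$ and every multiplier.}
\end{equation}
Also, multiplying a $\kappa$-feasible profile by $\kappa'/\kappa\le1$ gives a $\kappa'$-feasible profile. Hence
\begin{equation}
\label{eq:scale}
 \Gamma(\kappa')\ge\frac{\kappa'}{\kappa}\,\Gamma(\kappa)\qquad\text{for } 1\le\kappa'\le\kappa .
\end{equation}

\medskip\noindent
\emph{The parameters.} Put $\ell=-\ln(1-q)$, $\;y=E-Q$, and $z_1=z_0+y=\ln(1/q)$. The expansion
\[
 \frac1Q=\sum_{j\ge0}\frac{q^j}{(j+1)(j+2)}
\]
shows that $Q$ decreases from $2$ to $1$ as $q$ goes from $0$ to $1$. So $y=\sqrt{(Q-1)^2+2q}-(Q-1)$ increases from $0$ to $\sqrt2$, and $z_0$ decreases strictly from $+\infty$ to $-\sqrt2$. Let $q^*$ be the zero of $z_0$. On $(0,q^*]$, the quantity $1+C-E-z_0=1+E(e^{z_0}-1)-z_0$ is continuous, equals $1$ at $q^*$, and tends to infinity as $q\to0$. It therefore takes every value $\kappa\ge1$.

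Fix $q\in(0,q^*]$ and the corresponding $\kappa$. The following identities are immediate from the definitions:
\begin{equation}
\label{eq:ids}
 (Q-1)y+\frac{y^2}2=(E-1)y-\frac{y^2}2=q,\qquad
 Q(1-q)\ell=q(Q-q),\qquad
 \frac{Q-q}{Q-1}=\frac{q\ell}{\ell-q}.
\end{equation}

\medskip\noindent
\emph{A multiplier with $\kappa A+B=C$.} Let
\[
 \lambda(z)=\begin{cases}0,& z<z_0,\\ c_1,& z_0\le z<z_1,\\ c_2/(e^z-1),& z\ge z_1,\end{cases}
 \qquad\text{with }\ c_2=\frac{c_1q}{\ell-q},
\]
where $c_1>0$ is chosen so that $\int(1-e^{-z})\lambda(z)\dd z=1$. Explicitly, $1/c_1=y-e^{-z_0}+q\ell/(\ell-q)$. We have $\int_{z_1}^\infty\lambda=c_2\ell$ and $\int_{z_1}^\infty e^{-z}\lambda(z)\dd z=c_2(\ell-q)=c_1e^{-z_1}$. Therefore
\begin{equation}
\label{eq:tailweight}
 \int_t^\infty e^{-z}\lambda(z)\dd z=c_1e^{-t}\quad(z_0\le t\le z_1),
 \qquad A=c_1y+c_2\ell=1+c_1e^{-z_0}.
\end{equation}
In particular $A>1$. By the normalization, $\beta(t)=\int_t^\infty(1-e^{-z})\lambda(z)\dd z-(1-e^{-t})\lambda(t)$. There are three ranges of $t$.
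\begin{itemize}
\item For $t<z_0$, we have $\alpha=A$ and $\beta=1$.
\item For $z_0\le t<z_1$, we have $\alpha-\beta=\int_t^\infty e^{-z}\lambda(z)\dd z-c_1e^{-t}=0$. Moreover $\alpha=A-c_1(1+t-z_0)\ge c_2\ell-c_1$. This is positive, because $c_2\ell/c_1=(Q-q)/(Q-1)>1$.
\item For $t\ge z_1$, we have $\beta=0$ and $\alpha=c_2\big(\ln(1+\frac1{e^t-1})-\frac1{e^t-1}\big)\le0$.
\end{itemize}
Hence $B=Az_1-c_1(y+y^2/2)$. Now $\kappa+z_1=C-(Q-1)$, and $AC=C+c_1(Q+y)$ by \eqref{eq:tailweight}. Using \eqref{eq:ids},
\begin{align*}
 \kappa A+B&=C+c_1(Q+y)-(c_1y+c_2\ell)(Q-1)-c_1\big(y+y^2/2\big)\\
 &=C+c_1(Q-q)-c_2\ell\,(Q-1)\;=\;C .
\end{align*}
By \eqref{eq:duality}, $\Gamma(\kappa)\le C$.

\medskip\noindent
\emph{Profiles of value approaching $C$.} Let $V=Q(1-q)/q$. Writing $\bar z=z-z_0$, define
\[
 P(z)=\begin{cases}
 C,& 0\le z\le z_0,\\
 e^z\big(E-E\bar z+\bar z^2/2\big),& z_0\le z\le z_1,\\
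 -Ve^z\ln(1-e^{-z}),& z\ge z_1 .
 \end{cases}
\]
The pieces agree at $z_0$, and by \eqref{eq:ids} both pieces at $z_1$ equal $Q/q-1$. Let $\pi=-P'$. It is zero on the first piece. On the second,
\[
 \pi(z)=e^z\big((E-1)\bar z-\bar z^2/2\big),\qquad \pi(z)+P(z)=e^z(E-\bar z).
\]
There $E-1-\bar z\ge Q-1>0$, so $\pi$ increases from $0$ to $e^{z_1}q=1$. On the third piece,
\[
 \pi(z)=V\sum_{j\ge1}\frac{j}{j+1}e^{-jz},\qquad \pi(z)+P(z)=\frac{V}{1-e^{-z}} .
\]
There $\pi$ is positive and decreases from $\pi(z_1)=Q/q-P(z_1)=1$. So $0\le\pi\le1$ everywhere. Let $u=1-\pi$ on $(0,z_1]$ and $u=0$ beyond $z_1$. We claim that
\begin{equation}
\label{eq:ideal}
 u(z)+(1-e^{-z})\big(\pi(z)+P(z)\big)\le\kappa+\int_0^zu\qquad\text{for all } z>0 .
\end{equation}
For $z\le z_1$ we have $\int_0^zu=z-C+P(z)$, so the right side minus the left side is
\[
 \bar z-E+e^{-z}\big(\pi(z)+P(z)\big).
\]
On $[z_0,z_1]$ this is zero. For $z<z_0$ it equals $\bar z+E(e^{-\bar z}-1)\ge(E-1)(-\bar z)\ge0$. For $z\ge z_1$, the left side of \eqref{eq:ideal} is $V$ and the right side is constant. They agree at $z_1$, so both equal $V$. This proves \eqref{eq:ideal}.

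The pair $(u,\pi)$ is not yet the profile we want: its support is unbounded, and $P(z)$ tends to $V$ rather than $0$. For $T>z_1$, let $\pi_T$ equal $\pi$ on $(0,T]$, equal the constant $\pi(T)$ on the next interval of length $P(T)/\pi(T)$, and vanish afterwards. Then $(u,\pi_T)$ is a profile, and $\int_z^\infty\pi_T=P(z)$ for $z\le T$. In particular $\int\pi_T=C$, and \eqref{eq:lp} holds for $z\le T$. For $z>T$, the right side of \eqref{eq:lp} is $V$ and the left side is at most $\pi(T)+P(T)=V+V/(e^T-1)$. Thus $\Gamma\big(\kappa+V/(e^T-1)\big)\ge C$. Applying \eqref{eq:scale} and letting $T\to\infty$ gives $\Gamma(\kappa)\ge C$.

\medskip\noindent
\emph{Numerical values.} Evaluating the formulas at two points gives, to five decimals,
\[
\begin{array}{c|cccc}
 q & z_0 & \kappa & C & A\\ \hline
 0.5444 & 0.00007 & 1.00008 & 2.19954 & 1.72540\\
 0.3840 & 0.54429 & 2.00128 & 3.68216 & 1.34464
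\end{array}
\]
By \eqref{eq:duality} and \eqref{eq:scale}, $(\kappa'/\kappa)\,C\le\Gamma(\kappa')\le C-(\kappa-\kappa')A$ for $1\le\kappa'\le\kappa$. The first row with $\kappa'=1$ and the second with $\kappa'=2$ give the stated bounds on $\Gamma(1)$ and $\Gamma(2)$. The multiplier of the first row has $A+B\le C<2.2$ and $A<1.73$. So \eqref{eq:duality} gives $k\,\Gamma(1+1/k)\le k(A+B)+A<2.2k+1.73$.
\end{proof}

For comparison, the dual variables of \cite{FLLT18} correspond to $\lambda(z)=2e^{-z}$. They give $A=2$, $\alpha=0$ and $\beta(t)=e^{-2t}$, so $A+B=5/2$.

\section{Proofs from Section~\ref{sec:examples}}
\label{app:density}

\begin{proof}[Proof of Remark~\ref{rem:density}]
Take Example~\ref{ex:single} with $\kappa=1$, and let $\tau=1/M$. Before restricting to $[1,\infty)$, replace the atom at $e^{s_j}$ by the density $1/(\tau v^2)$ on $[e^{s_j},e^{s_j+\tau}]$. In terms of depth, the atom of $\xi_L$ becomes the uniform probability measure on $[-\tau,0]$. The mechanism now gives the item for free whenever some $t_j\in[-\tau,0]$.

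The pair $(v,s)$ has a joint density. On the support of a modified component, $v^2f(v)$ is nondecreasing, while $vS(v)$ is nonincreasing and at most $1$. So $(1/S)'=v^2f/(vS)^2$ is nondecreasing, and the component is regular. Formula \eqref{eq:product} and Claim~\ref{cl:revenue} hold by the same proofs. It remains to check incentive compatibility.

For $|z|\ge\tau$, the bounds of Claim~\ref{cl:utility} change by $o(1)$. Indeed, another index $i\ne j$ is hit with probability at most $(L+\tau)/M$. If $z\le-\tau$, the depths in $[-\tau,0)$ get nothing through their own index, and depths in $(0,L]$ of measure at most $\tau$ get the free item. If $z\ge\tau$, the depths in $[-\tau,0]$ are moved uniformly onto $[z-\tau,z]$. Averaging \eqref{eq:lp} over that interval gives the previous bound for each $j$, up to an error of $\tau(1+L)$. So these deviations are unprofitable for large $M$.

For $0<|z|<\tau$ and large $M$, the report can hit no index other than $j$. Fix $j$ and $\Delta$, and drop the constant factor $e^{\eps o_j}$ from $\omega$. A fraction $|z|/\tau$ of the depths in $[-\tau,0]$ lose the free item. They then win with probability at most $1-\delta$, so the loss is at least $\delta|z|/\tau$. For the other depths, let $\psi(t)\in[0,1]$ be the utility of a truthful report at depth $t\in\R$, divided by the value, with $\psi=0$ outside $[-\tau,L]$. The deviation yields at most $\psi(t+z)+|z|$ at depth $t$. The weight $e^{-\eps t}\one_{(0,L]}(t)$ has total variation $2$, so shifting it by $z$ changes it by at most $2|z|$ in $L^1$. The gain on $(0,L]$ is therefore at most $(2+L)|z|$. This is less than the loss as soon as $\tau<\delta/(2+L)$.
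\end{proof}

\end{document}
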